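\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem~\ref{thm:main}}
\newtheorem*{propintro}{Proposition~\ref{prop:nil}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\absW}{\tilde{W}}

\title{Elliptic Weyl group classes are determined by their lifts}
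\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G07; Secondary 17B40, 20F55}

\begin{document}

\begin{abstract}
Suppose $G$ is a connected semisimple complex group. DeBacker and Haley proved that an elliptic conjugacy class in the Weyl group of $G$, twisted or not, is determined by the class of its lifts to $G$. This paper gives a short proof that uses neither a list of the elliptic classes nor tables of Kac diagrams.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $G$ is a connected semisimple complex group with Lie algebra $\fg$. The lifts to $G$ of an elliptic Weyl group element lie in one conjugacy class. DeBacker and Haley~\cite{DH} showed that this class determines the Weyl group element up to conjugacy, and that the same holds after twisting by a pinned automorphism. We derive their theorem from textbook Lie theory by an induction on $\dim \fg$.

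\subsection*{The map \texorpdfstring{$\psi_G$}{psiG}}
Choose a pinning of $G$, with maximal torus $A$ and simple roots $\Delta$, and an automorphism $\vartheta$ preserving it. Write $\fh$ for the Lie algebra of $A$ and $\absW$ for $N_G(A)/A$. In either $G$ or $\absW$, the $\vartheta$-conjugates of $y$ are the elements $hy\vartheta(h)^{-1}$. Call $w \in \absW$ \emph{$\vartheta$-elliptic} if none of its $\vartheta$-conjugates lies in the subgroup generated by the reflections in a proper $\vartheta$-stable subset of $\Delta$. Let $\absW^{\mathrm{e}}_\sim$ be the set of $\vartheta$-conjugacy classes of such elements. Let $G^{\vartheta-\mathrm{tor}}_\sim$ be the set of $\vartheta$-conjugacy classes of those $g \in G$ for which $g \rtimes \vartheta$ has finite order. Lifting from $\absW$ to $N_G(A)$ gives a well-defined map $\psi_G$ between these sets (see~\cite[Lemma~1.1.3]{AHN} or the introduction to~\cite{DH}). In Section~\ref{sec:inj} we prove

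\begin{thmintro}[DeBacker--Haley]
Distinct elements of $\absW^{\mathrm{e}}_\sim$ have distinct images under $\psi_G \colon \absW^{\mathrm{e}}_\sim \to G^{\vartheta-\mathrm{tor}}_\sim$.
\end{thmintro}

\noindent
For adjoint $G$ the target is parameterized by Kac diagrams, taken up to symmetry~\cite[Chapter~8]{Kac}. So a $\vartheta$-elliptic class is also determined by its Kac diagram.

\subsection*{Elliptic Cartan subalgebras}
We hold the lift fixed and let the Cartan subalgebra vary. Suppose $\sigma$ is an automorphism of $\fg$ of finite order, and let $\fg_r$ be its $e^{2\pi i r}$-eigenspace. Call a $\sigma$-stable Cartan subalgebra $\ft$ \emph{elliptic} if $\ft \cap \fg_0 = 0$, and let $\delta(\ft)$ be the least $r>0$ with $\ft \cap \fg_r \neq 0$. In Section~\ref{sec:nil} we prove

\begin{propintro}
If $\ft$ is elliptic and $0<r<\delta(\ft)$, then every element of $\fg_r$ is nilpotent.
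\end{propintro}

\noindent
It follows that any two elliptic Cartan subalgebras can be moved, by the centralizer of $\sigma$, so as to share an eigenvector. Passing to the centralizer of that eigenvector completes the induction.

The proposition rests on computing one bracket in two ways (Lemma~\ref{lem:key}). This settles the inner automorphisms of all the simply laced simple algebras at once. The classification of root systems enters twice: four standard inclusions make outer automorphisms inner, and each of the types $B_\ell$, $C_\ell$, $F_4$, and $G_2$ needs a few more lines.

\subsection*{Earlier work}
The proof in~\cite[Section~3]{DH}, which is the only earlier proof we know, goes class by class. In the classical types, twisted and untwisted, it indexes the elliptic classes by partitions and computes the characteristic polynomial of an explicit lift of each. In the seven remaining types it inspects the tables of Kac diagrams in~\cite[Section~9]{AHN}.

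Three ideas below come from elsewhere. Ordering eigenvalues by angle and passing to the centralizer of the first eigenspace is a device of He and Nie~\cite{HN}, which Adams, He, and Nie~\cite{AHN} use to compute $\psi_G$. The density argument in Theorem~\ref{thm:conj} is the classical one for conjugacy of Cartan subalgebras; its graded version belongs to Vinberg's theory of Cartan subspaces (see~\cite{Vinberg}, and~\cite{RLYG} for the connection with lifts of Weyl group elements). Finally, the proposition was suggested by the vertex operator constructions of Kac and Peterson~\cite{KP} and Lepowsky~\cite{Lep}. For simply laced $\fg$ and elliptic $\ft$, these give a module in which the lowest two degrees differ by $\delta(\ft)$. Lemma~\ref{lem:key} is a finite-dimensional substitute for this fact. None of our proofs relies on a result of these papers.

\begin{remark*}
DeBacker and Haley also compute the Kac diagrams of the elliptic classes explicitly. That part of~\cite{DH} is not treated here.
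\end{remark*}

\section{Notation and two standard facts}

\subsection{Notation}
Suppose $\sigma$ is an automorphism of $\fg$ of finite order. For a $\sigma$-stable subspace $U$ and $r \in \R$, put
\[
U_r = \{X \in U \mid \sigma X = e^{2\pi i r}X\}.
\]
Then $[\fg_r,\fg_s] \subset \fg_{r+s}$. Let $G_0$ be the identity component of the centralizer of $\sigma$ in $\Ad(G)$. It is generated by the $\exp(\ad Z)$ with $Z \in \fg_0$.

Suppose $\fg \neq 0$ and $\ft$ is an elliptic Cartan subalgebra, and write $\delta = \delta(\ft)$. The Killing form $(\,,\,)$ is $\sigma$-invariant and nondegenerate on $\ft$. So it pairs $\ft_s$ perfectly with $\ft_{1-s}$, and trivially with every other eigenspace. Hence
\begin{equation}\label{eq:range}
\ft = \bigoplus_{\delta \le s \le 1-\delta} \ft_s
\qquad\text{and}\qquad \delta \le 1/2 .
\end{equation}

Coordinates and numbering for root systems are those of~\cite[Planches]{Bou}. In a simply laced system every root counts as long.

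\subsection{Two standard facts}
Recall that an automorphism of $\fg$ fixing a Cartan subalgebra $\ft$ pointwise belongs to the torus $\exp(\ad \ft)$.

\begin{lemma}\label{lem:finite}
If an automorphism $\tau$ of $\fg$ preserves a Cartan subalgebra $\ft$ and fixes no nonzero vector in it, then $\tau$ has finite order.
\end{lemma}

\begin{proof}
Since $\tau$ permutes the roots, a positive power of $\tau$ fixes $\ft$ pointwise. That power lies in the centralizer of $\tau$ in $\exp(\ad\ft)$. This algebraic group has zero Lie algebra, so it is finite.
\end{proof}

\begin{lemma}\label{lem:elliptic}
If $w \in \absW$ is $\vartheta$-elliptic, then $w\vartheta$ fixes no nonzero vector in $\fh$.
\end{lemma}

\begin{proof}
Otherwise $w\vartheta$ fixes some $v \neq 0$ in the real span of the coroots. Replacing $(w,v)$ by $(uw\vartheta(u)^{-1},uv)$ for suitable $u \in \absW$, we may take $v$ dominant. Then $\vartheta v = w^{-1}v$ is dominant and $\absW$-conjugate to $v$, so $\vartheta v = v = wv$. Thus $w$ is a product of reflections in the simple roots that vanish on $v$, and these form a proper $\vartheta$-stable subset of $\Delta$.
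\end{proof}

\section{From nilpotence to the injectivity of \texorpdfstring{$\psi_G$}{psiG}}\label{sec:inj}

In this section we apply Proposition~\ref{prop:nil}. Its proof, in Section~\ref{sec:nil}, uses nothing from this section.

\subsection{Elliptic Cartan subalgebras are conjugate}

\begin{theorem}\label{thm:conj}
Suppose $\sigma$ is an automorphism of $\fg$ of finite order. Any two elliptic Cartan subalgebras $\ft$ and $\ft'$ are conjugate under $G_0$.
\end{theorem}

\begin{proof}
We use induction on $\dim\fg$, the case $\fg=0$ being trivial. A nonzero element of a Cartan subalgebra is not nilpotent, so Proposition~\ref{prop:nil} gives $\delta(\ft)=\delta(\ft')$. Call this number $\delta$.

We claim that the semisimple part of every element of some dense Zariski open subset of $\fg_\delta$ is $G_0$-conjugate to a nonzero element of $\ft_\delta$. Choose $X \in \ft_\delta$ so that every root of $\ft$ that vanishes at $X$ vanishes on $\ft_\delta$. The centralizer $\fl$ of $X$ is reductive and $\sigma$-stable. Write $\fl = \fz \oplus \fd$, with $\fz$ the center and $\fd$ the derived algebra. Then $\ft = \fz \oplus (\ft\cap\fd)$ and $\ft_\delta \subset \fz$. Hence $\fz_\delta = \ft_\delta$, and $(\ft\cap\fd)_r = 0$ for $0 \le r \le \delta$. Proposition~\ref{prop:nil}, applied to $\fd$ if $\fd \neq 0$, shows that the elements of $\fd_\delta$ are nilpotent in $\fd$, and so in $\fg$. Thus $S$ is the semisimple part of $S+N$ whenever $S \in \ft_\delta$ and $N \in \fd_\delta$.

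Since $X$ is semisimple, $\fg = [\fg,X] \oplus \fl$. Taking eigenspaces gives
\[
\fg_\delta = [\fg_0,X] \oplus \ft_\delta \oplus \fd_\delta .
\]
So the morphism
\[
G_0 \times (\ft_\delta \smallsetminus \{0\}) \times \fd_\delta \longrightarrow \fg_\delta,
\qquad (g,S,N) \longmapsto g(S+N),
\]
has surjective differential at $(1,X,0)$. Its image therefore contains a dense open set, and the claim follows.

The claim also holds for $\ft'$, and two dense open sets meet. After replacing $\ft$ and $\ft'$ by $G_0$-conjugates, we may thus assume that $\ft_\delta \cap \ft'_\delta$ contains some $S \neq 0$. The centralizer $\fm$ of $S$ is a proper $\sigma$-stable reductive subalgebra of $\fg$. Each of $\ft$ and $\ft'$ is the sum of the center of $\fm$ and an elliptic Cartan subalgebra of $[\fm,\fm]$. By induction, these two Cartan subalgebras of $[\fm,\fm]$ are conjugate under a product of elements $\exp(\ad Z)$ with $Z \in [\fm,\fm]_0$. The same product, taken in $G_0$, fixes the center of $\fm$ and so conjugates $\ft$ to $\ft'$.
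\end{proof}

\subsection{Injectivity of \texorpdfstring{$\psi_G$}{psiG}}

\begin{theorem}\label{thm:main}
Distinct elements of $\absW^{\mathrm{e}}_\sim$ have distinct images under $\psi_G \colon \absW^{\mathrm{e}}_\sim \to G^{\vartheta-\mathrm{tor}}_\sim$.
\end{theorem}

\begin{proof}
Suppose $n_1,n_2 \in N_G(A)$ lift $\vartheta$-elliptic elements $w_1,w_2$, and suppose $n_2 = g n_1 \vartheta(g)^{-1}$ with $g \in G$. Put $\sigma_j = \Ad(n_j)\circ\vartheta$, so that $\sigma_2 = \Ad(g)\sigma_1\Ad(g)^{-1}$. By Lemmas~\ref{lem:finite} and~\ref{lem:elliptic}, $\sigma_2$ has finite order, and both $\fh$ and $\Ad(g)\fh$ are elliptic for $\sigma_2$. Theorem~\ref{thm:conj} provides $k \in G$ such that $\Ad(k)$ commutes with $\sigma_2$ and $\Ad(kg)\fh = \fh$. Let $u$ be the image of $kg$ in $\absW$. Restricting $\sigma_2 = \Ad(kg)\sigma_1\Ad(kg)^{-1}$ to $\fh$ gives $w_2\vartheta = uw_1\vartheta u^{-1}$. That is, $w_2 = uw_1\vartheta(u)^{-1}$.
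\end{proof}

\section{The eigenspaces below \texorpdfstring{$\delta$}{delta} are nilpotent}\label{sec:nil}

Throughout this section $\sigma$ is an automorphism of $\fg \neq 0$ of finite order, $\ft$ is an elliptic Cartan subalgebra, and $\delta = \delta(\ft)$. We first reduce to an inner automorphism of a simple algebra. We then show that one of its Kac coordinates is at least $\delta$.

\subsection{Reduction to the simple inner case}

\begin{prop}\label{prop:nil}
If $\ft$ is elliptic and $0<r<\delta(\ft)$, then every element of $\fg_r$ is nilpotent.
\end{prop}

\begin{proof}
The minimal $\sigma$-stable ideals can be treated separately. So assume $\fg = \fs \oplus \sigma\fs \oplus \dots \oplus \sigma^{k-1}\fs$ with $\fs$ simple, and grade $\fs$ using $\sigma^k$. For every $r \in \R$ the map
\[
Z \longmapsto \sum_{j=0}^{k-1} e^{-2\pi i jr}\sigma^j Z
\]
is a bijection from $\fs_{kr}$ to $\fg_r$. It preserves nilpotence and carries $(\ft\cap\fs)_{kr}$ onto $\ft_r$. In particular $\ft\cap\fs$ is elliptic and $\delta(\ft\cap\fs) = k\delta$. We may therefore assume that $\fg$ is simple.

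Suppose $\sigma$ is outer, so that $\sigma|_\ft$ is not in the Weyl group. Embed $(\fg,\ft)$ in a simple algebra with Cartan subalgebra, $(\hat\fg,\hat\ft)$, by one of the standard inclusions of root systems
\[
D_4 \subset F_4, \qquad D_\ell \subset B_\ell \ \ (\ell \ge 5), \qquad
A_{\ell-1} \subset B_\ell \ \ (\ell \ge 3), \qquad E_6 \subset E_7 .
\]
In the first two, $\hat\ft = \ft$, and the Weyl group $\hat W$ of $\hat\fg$ is the full automorphism group of the smaller system. In the last two, $-\sigma|_\ft$ lies in the Weyl group of $\fg$, and $-1 \in \hat W$. In all four, some element of $\hat W$ acts as $\sigma$ on $\ft$ and as $-1$ on the orthogonal complement of $\ft$ in $\hat\ft$. Lift it to an inner automorphism $\hat\sigma$ of $\hat\fg$. Then $\hat\sigma$ preserves $\fg$ and agrees with $\sigma$ on $\ft$. After multiplying $\hat\sigma$ by an element of $\exp(\ad\ft)$, we have $\hat\sigma|_\fg = \sigma$. By Lemma~\ref{lem:finite}, $\hat\sigma$ has finite order. Moreover $\hat\ft$ is elliptic, and $\delta(\hat\ft) = \delta$ because $\delta \le 1/2$. Since $\fg_r \subset \hat\fg_r$, it suffices to treat $\hat\sigma$.

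For $\fg$ simple and $\sigma$ inner, the result follows from Lemmas~\ref{lem:label} and~\ref{lem:large} below.
\end{proof}

\subsection{Kac coordinates}
From now on $\fg$ is simple of rank $\ell$ and $\sigma$ is inner. Being of finite order, $\sigma$ lies in a maximal torus of $\Ad(G)$. A closed alcove meets every orbit of the affine Weyl group, so we may write
\[
\sigma = \exp(2\pi i \ad x)
\]
with $x$ in the closed fundamental alcove of some Cartan subalgebra $\fa$. In other words, $\fa$ has simple roots $a_1,\dots,a_\ell$ and highest root $\tilde a$ such that the \emph{Kac coordinates}
\[
s_0 = 1-\tilde a(x), \qquad s_j = a_j(x) \quad (1 \le j \le \ell)
\]
are nonnegative real numbers. The eigenvalues of $\ad x$ then lie in $[-1,1]$. Roots of $\fa$ will be denoted by Latin letters, and roots of $\ft$ by Greek letters.

\begin{lemma}\label{lem:label}
If $0<r<s_j$ for some $j$, then every element of $\fg_r$ is nilpotent.
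\end{lemma}

\begin{proof}
Let $v$ be the vertex of the alcove at which all of the simple affine roots $1-\tilde a, a_1,\dots,a_\ell$ vanish except the one with index $j$. Since $0<r<1$, the space $\fg_r$ is the sum of the root spaces of those $a$ with $a(x)+k=r$ for some integer $k$. Such an affine root $a+k$ is positive at $x$, so it is a sum of simple affine roots. The one with index $j$ does not occur, since $s_j>r$. Hence $a(v)+k=0$ and $a(x-v)=r$. Thus $[x-v,X]=rX$ for all $X \in \fg_r$. So $\ad X$ raises the eigenvalues of $\ad(x-v)$ by $r$, and is nilpotent.
\end{proof}

\subsection{A gap in the values of the long roots}

\begin{lemma}\label{lem:key}
No long root $a$ of $\fa$ satisfies $1-\delta < a(x) < 1$.
\end{lemma}

\begin{proof}
Suppose $a$ is long and $a(x) = 1-r$ with $0<r<\delta$. Let $Y$ be a nonzero root vector for $-a$, so that $[x,Y] = (r-1)Y$. Let $D$ be the operator on $\ft$ that multiplies the summand $\ft_s$ of~\eqref{eq:range} by $s$. We claim that
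\begin{equation}\label{eq:bracket}
[[x,H],Y] = [DH,Y] \qquad\text{for all } H \in \ft .
\end{equation}
It is enough to take $H \in \ft_s$ with $\delta \le s \le 1-\delta$. Then $H = H^+ + H^-$, where $\ad x$ acts on $H^+$ by $s$ and on $H^-$ by $s-1$. So $[x,H] = DH - H^-$. Now $\ad x$ acts on $[H^-,Y]$ by $s+r-2$, which is less than $-1$. Hence $[H^-,Y]=0$, and~\eqref{eq:bracket} follows.

The projection of $\fg$ onto $\ft$ along the root spaces of $\ft$ commutes with $\sigma$. It kills $x \in \fg_0$ and $Y \in \fg_r$, since $\ft_0=\ft_r=0$. So we can write $x = \sum_\beta x_\beta$ and $Y = \sum_\gamma Y_\gamma$ as sums of root vectors for $\ft$.

Let $\alpha$ be a long root of $\ft$, with coroot $H_\alpha$. We compare the $\alpha$-components of the two sides of~\eqref{eq:bracket} for $H=H_\alpha$. If $\alpha = \beta+\gamma$ with $\beta$ and $\gamma$ roots, then $\beta(H_\alpha)$ and $\gamma(H_\alpha)$ are at most $1$, because $\alpha$ is long. Their sum is $2$, so both equal $1$. The left side therefore has $\alpha$-component
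\[
-\sum_{\beta+\gamma=\alpha} \beta(H_\alpha)[x_\beta,Y_\gamma] = -[x,Y]_\alpha = (1-r)Y_\alpha .
\]
Since $\ft_s$ pairs only with $\ft_{1-s}$, we have $(DH,H')+(H,DH') = (H,H')$ for all $H,H' \in \ft$. The right side therefore has $\alpha$-component
\[
\alpha(DH_\alpha)\,Y_\alpha = \frac{2(H_\alpha,DH_\alpha)}{(H_\alpha,H_\alpha)}\,Y_\alpha = Y_\alpha .
\]
As $r \neq 0$, we get $Y_\alpha=0$. So $Y$ lies in the sum $U$ of the short root spaces of $\ft$. If $\fg$ is simply laced, this already contradicts $Y \neq 0$.

In general, since $a$ is long, the line $\C Y$ lies in the orbit $\mathcal O \subset \mathbb P(\fg)$ of a highest weight line. This orbit is a flag variety, and its fixed points under $T=\exp(\ad\ft)$ are the long root spaces of $\ft$. So $\mathcal O \cap \mathbb P(U)$ is a nonempty closed $T$-stable subset of $\mathbb P(\fg)$ with no $T$-fixed point. This contradicts Borel's fixed point theorem.
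\end{proof}

\subsection{Some Kac coordinate is at least \texorpdfstring{$\delta$}{delta}}

\begin{lemma}\label{lem:large}
We have $s_j \ge \delta$ for some $j$ with $0 \le j \le \ell$.
\end{lemma}

\begin{proof}
Suppose every $s_j$ is less than $\delta$. Then Lemma~\ref{lem:key} gives $\tilde a(x)=1$. It also shows:
\begin{equation}\label{eq:descend}
\text{if $a(x)=1$ and $a-a_j$ is a long root, then $(a-a_j)(x)=1$.}
\end{equation}

\smallskip\noindent\emph{Simply laced types.}
We can pass from $\tilde a$ to a simple root $a_j$ through a chain of roots, subtracting one simple root at a time. By~\eqref{eq:descend}, $s_j = 1 > \delta$, a contradiction.

\smallskip\noindent\emph{Type $B_\ell$ with $\ell \ge 3$.}
Starting from $\tilde a = e_1+e_2$ and applying~\eqref{eq:descend}, we find $(e_j+e_k)(x)=1$ for all $j<k$. So $x = (1/2,\dots,1/2)$ and $s_\ell = 1/2 \ge \delta$, a contradiction.

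\smallskip\noindent\emph{Type $G_2$.}
Both $\tilde a = 3a_1+2a_2$ and $3a_1+a_2$ are long, so $s_2=0$ and $s_1=1/3$. Then $\sigma^3=1$, so $\delta = 1/3 = s_1$ by~\eqref{eq:range}, a contradiction.

\smallskip\noindent\emph{Type $C_\ell$ with $\ell \ge 2$} (compare~\cite[Section~3.4]{DH}).
Here $\tilde a = 2e_1$, so $n = \exp(2\pi i x) \in \mathrm{Sp}_{2\ell}$ has $-1$ as an eigenvalue on $\C^{2\ell}$. Now $n$ permutes the weight lines $L_\lambda$ of $\ft$ in $\C^{2\ell}$. The weights in one orbit have $\sigma$-fixed sum, hence sum zero. As the weights consist of a basis of $\ft^*$ and its negatives, the orbit of $\lambda$ contains $-\lambda$. So some power $n^k$ interchanges $L_\lambda$ and $L_{-\lambda}$. On the symplectic plane $L_\lambda \oplus L_{-\lambda}$ it has trace $0$ and determinant $1$. Thus $n^{2k}=-1$ on this plane, and so on the span of the orbit of $L_\lambda$. These spans decompose $\C^{2\ell}$, and $n$ has eigenvalue $-1$ on none of them, a contradiction.

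\smallskip\noindent\emph{Type $F_4$.}
By~\eqref{eq:descend}, the roots $\tilde a = e_1+e_2$, $e_1+e_3$, and $e_1+e_4$ all take the value $1$ at $x$. So $x = (1-s,s,s,s)$, where $s = s_3$ and $4s_3+2s_4=1$. In particular $0 \le s \le 1/4$ and $\delta>1/6$. Put $c = \cos 2\pi s$. Adding the contributions of $\fa$ and of the roots $\pm e_j \pm e_k$, $\pm e_j$, and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ gives
\[
\tr(\sigma|_\fg) = 4 + 24c^2 + 8c - 4(1+c)^2 = 20c^2 .
\]
Since $\sigma$ fixes no coroot of $\ft$, it permutes the root spaces of $\ft$ without stabilizing any. Hence $\tr(\sigma|_\ft) = 20c^2$ as well.

The characteristic polynomial of $\sigma|_\ft$ has integer coefficients, so it is a product of cyclotomic polynomials. Their indices lie in $\{2,3,4,5\}$, since $\ft_0 = 0$ and $\delta>1/6$. The roots of each sum to $-1$ or $0$, so $\tr(\sigma|_\ft) \le 0$. Thus $c=0$ and $\delta > s = 1/4$. But then, by~\eqref{eq:range}, every eigenvalue of $\sigma|_\ft$ has negative real part. This contradicts $\tr(\sigma|_\ft) = 20c^2 = 0$.
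\end{proof}

\begin{thebibliography}{9}

\bibitem{AHN}
J.~Adams, X.~He, and S.~Nie,
\emph{From conjugacy classes in the Weyl group to semisimple conjugacy classes},
arXiv:1903.04089.

\bibitem{Bou}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{DH}
S.~DeBacker and J.~Haley,
\emph{Kac diagrams for elliptic Weyl group elements},
arXiv:2409.09255.

\bibitem{HN}
X.~He and S.~Nie,
\emph{Minimal length elements of finite Coxeter groups},
Duke Math. J. \textbf{161} (2012), 2945--2967.

\bibitem{Kac}
V.~G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{KP}
V.~G. Kac and D.~H. Peterson,
\emph{112 constructions of the basic representation of the loop group of $E_8$},
Symposium on Anomalies, Geometry, Topology, World Scientific, 1985, 276--298.

\bibitem{Lep}
J.~Lepowsky,
\emph{Calculus of twisted vertex operators},
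Proc. Natl. Acad. Sci. USA \textbf{82} (1985), 8295--8299.

\bibitem{RLYG}
M.~Reeder, P.~Levy, J.-K. Yu, and B.~H. Gross,
\emph{Gradings of positive rank on simple Lie algebras},
Transform. Groups \textbf{17} (2012), 1123--1190.

\bibitem{Vinberg}
E.~B. Vinberg,
\emph{The Weyl group of a graded Lie algebra},
Math. USSR-Izv. \textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
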